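# Critical polynomials represent almost all integers, and exceptional sets of Erdős–Straus type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a connected graph with $n\ge3$ vertices. We prove that all but $X\exp(-(\log X)^{1-1/n-o(1)})$ of the integers $N\le X$ are determinants of positive definite matrices with cyclic cokernel, obtained from minus the adjacency matrix of $G$ by inserting diagonal entries at least $2$. This answers Lorenzini's density question for every graph, and it shows that almost every prime occurs. The same sieve improves the known exceptional sets for $xyz+x+y+z$, for billiard periods on the regular pentagon, and for sums of $k\ge4$ unit fractions.

## 1. Introduction

### 1.1 Graphs

Graphs are finite and loopless, and may have multiple edges. If $e_{ij}$ is the number of edges between the vertices $i$ and $j$ of $G$, put
$$M_G(a_1,\dots,a_n)=\operatorname{Diag}(a_1,\dots,a_n)-(e_{ij}).$$
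Its determinant $d_G$ is the *critical polynomial* of $G$.

Following Lorenzini [L], let $V_{d_G}(r)$ be the set of nonnegative values of $d_G$ at integers $a_i\ge r$. A positive integer $N$ lies in the subset $V_G(r)$ if the $a_i$ can be chosen so that $M_G$ is positive definite and its cokernel is cyclic of order $N$. The case $r=2$ comes from intersection matrices of minimal resolutions of surface singularities.

For connected $G$, Lorenzini proved the following.

- $V_G(1)$ contains every positive integer.
- The same holds for $V_G(2)$ if $1\in V_{G'}(2)$ for some proper connected induced subgraph $G'$. This covers many trees (see [BJ]), and all simple graphs other than trees, cycles, complete bipartite graphs and finitely many others.
- The larger set $V_{d_G}(2)$ has density one for several further families, including Dynkin diagrams, stars and cycles. No rate is given.

He asked whether $V_{d_G}(2)$ always has density one. Motivated by $\mathbb Z/p\mathbb Z$-quotient singularities, he also asked whether all large primes occur, and more generally whether the complement is finite for most graphs. Density one by itself says nothing about primes.

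**Theorem 1.** *Let $G$ be a connected graph with $n\ge3$ vertices, and let $r\ge1$. There is $c>0$ such that, for large $X$,*
$$\#\{1\le N\le X: N\notin V_G(r)\}\ll X\exp\left(-c\,\frac{(\log X)^{1-1/n}}{(\log\log X)^{1/n}}\right).$$

**Corollary 2.** *For every connected graph $G$ and every $r$, the sets $V_G(r)$ and $V_{d_G}(r)$ have density one. If $n\ge3$, then $V_G(r)$ contains all primes outside a set of relative density zero.*

For $n\ge3$ the corollary follows from the theorem, and $n=1$ is trivial. For $n=2$ we have $d_G=xy-e^2$, and for almost all $N$ the integer $N+e^2$ is a product of two coprime integers $\ge r$. Theorem 1 fails for $n=2$ and $r\ge2$, since $N+e^2$ may be prime.

### 1.2 Ternary cubics

A polynomial is *multilinear* if it has degree at most one in each variable. Conrey and Shah [CS] showed that $xyz+x+y+z$, with $x,y,z\ge1$, misses $O(X\exp(-c\sqrt{\log X}))$ integers up to $X$. Kontorovich and Zhang [KZ, §5] raised the corresponding problem for general multilinear ternary cubics.

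**Theorem 3.** *Let $f\in\mathbb Z[x,y,z]$ be multilinear, with positive coefficient of $xyz$. Suppose that the coefficients of its nonconstant monomials have gcd $1$, and that $f-N$ is irreducible over $\mathbb Q$ for every $N\in\mathbb Q$. Then, for each $r$, the number of positive integers up to $X$ that are not values of $f$ at integers $x,y,z\ge r$ is*
$$\ll X\exp\left(-c(\log X)^{2/3}(\log\log X)^{-1/3}\right).$$

Davis and Lelièvre conjectured that every large even integer is the combinatorial length of an asymmetric periodic billiard trajectory in the regular pentagon. In [KZ] the number of exceptions up to $X$ is bounded by $O(X/(\log X)^{1/40})$.

**Corollary 4.** *The number of these exceptions satisfies the bound of Theorem 3.*

### 1.3 Unit fractions

Let $E_{m,k}(X)$ count the $N\le X$ for which $m/N$ is not a sum of $k$ positive unit fractions. The known bounds have the form $X\exp(-c(\log X)^\theta)$. For $k=3$, which includes the Erdős–Straus problem, Vaughan [V] obtained $\theta=2/3$. This was recently raised to $5/7$ by Dahan [D] and to $3/4$ by Trybushnyi [T]. For general $k$, the best exponent we know of is Elsholtz's $\theta=1-1/(2^{k-1}-1)$ [El].

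**Theorem 5.** *For fixed $m\ge1$ and $k\ge3$ there is $c>0$ such that*
$$E_{m,k}(X)\ll X\exp\left(-c(\log X)^{1-1/(2^k-k-1)}\right).$$

For $k=3$ this recovers Trybushnyi's exponent. The new cases are $k\ge4$. For example, $6/7$ becomes $10/11$ when $k=4$, and $14/15$ becomes $25/26$ when $k=5$.

### 1.4 Method

As in Vaughan's work, we sieve by residue classes that consist of represented integers. Our moduli have the form $dp$, with $d$ small and $p$ a large prime. Composite moduli were used for three unit fractions by Dahan [D]; see also [T]. We do not use the results of those papers.

Section 2 proves a sieve in which the supply of classes may fluctuate with $N$ modulo $d$. For the applications we must show that different parameters give different classes. For a graph, this follows by recovering all but two of the weights from a single Schur complement. For unit fractions, we use the subset-indexed parameters of [El] and allow $d$ to share prime factors with them.

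We do not prove that the complement of $V_G(2)$ is finite in general. Section 8 comments on that question.

**Conventions.** Throughout, $Y$ is sufficiently large and $L=\log Y$. Constants may depend on the fixed graph, polynomials and integers, but not on $X$, $Y$ or $d$. The letters $p,q,\ell$ denote primes.

## 2. A sieve with composite moduli

Fix $K\ge2$. Let $\mathcal Q$ be a set of primes $q\le Y^{1/(4K)}$. Let $\mathcal D$ be the set of squarefree $d\le Y$ all of whose prime factors lie in $\mathcal Q$.

For $q\in\mathcal Q$, let $\rho_q:\mathbb Z/q\to[0,K]$ be a function with mean $\bar\rho_q$. Put $\rho_d(a)=\prod_{q\mid d}\rho_q(a)$.

For each $d\in\mathcal D$ and $a\in\mathbb Z/d$, let $\mathcal T(d,a)$ be a set of pairs $(p,b)$ with $Y<p\le Y^K$ and $b\in\mathbb Z/p$. An integer $N$ is *caught* if $(p,N\bmod p)\in\mathcal T(d,N)$ for some $d$ and $p$.

**Proposition 6.** *Let $H>0$, and suppose that $\mu=H\exp\bigl(\sum_{q\in\mathcal Q}\bar\rho_q/q\bigr)\ge1$. Assume:*

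*(a) $\sum_{(p,b)\in\mathcal T(d,a)}1/p\ge H\rho_d(a)/d$ for all $d$ and $a$.*

*(b) For each $N$, the sets $\mathcal T(d,N)$, $d\in\mathcal D$, are pairwise disjoint.*

*(c) The function $\rho_q$ is constant for each $q\in\mathcal Q$ with $q\le\mu^2$.*

*If $200K\mu L\le\log X$, then the number of uncaught $N\in[1,X]$ is $O(Xe^{-c\mu})$. The constants depend only on $K$.*

*Proof.* By (a), there are weights $\lambda(d,a)\in[0,1]$ with
$$\lambda(d,a)\sum_{(p,b)\in\mathcal T(d,a)}\frac1p=\frac{H\rho_d(a)}d.$$
Define
$$Z_p(N)=\sum_{d\in\mathcal D}\lambda(d,N)\,\mathbf 1\bigl[(p,N\bmod p)\in\mathcal T(d,N)\bigr],\qquad Z=\sum_pZ_p.$$
By (b), $0\le Z_p\le1$. If $N$ is uncaught, then $Z(N)=0$.

First let $N$ be uniformly random modulo the product of all primes up to $Y^K$. Write $\mathbb E'$ for expectation conditional on the residues of $N$ modulo the primes of $\mathcal Q$. Under this conditioning the $Z_p$ are independent, and
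$$W:=\mathbb E'Z=H\sum_{d\in\mathcal D}\frac{\rho_d(N)}d.$$
Since $e^{\tau u}\le1+(e^\tau-1)u$ for $u\in[0,1]$, we have
$$\mathbb E'e^{\tau Z}\le\exp\bigl((e^\tau-1)W\bigr)\qquad(\tau\in\mathbb R).\tag{1}$$

*Step 1: the size of $W$.* Put
$$S=\sum_{q\in\mathcal Q}\frac{\rho_q(N)-\bar\rho_q}q,\qquad \Pi=\prod_{q\in\mathcal Q}\Bigl(1+\frac{\rho_q(N)}q\Bigr).$$
From $u-u^2/2\le\log(1+u)\le u$ we get $e^{-K^2}\mu e^S\le H\Pi\le\mu e^S$.

For fixed $N$, give each squarefree product $d$ of primes of $\mathcal Q$ the probability $\rho_d(N)/(d\Pi)$. The mean of $\log d$ is at most $K\sum_{q\in\mathcal Q}(\log q)/q\le L/2$. By Markov's inequality, $d\le Y$ with probability at least $1/2$. Hence
$$\tfrac12e^{-K^2}\mu e^S\le W\le\mu e^S.\tag{2}$$

By (c), only primes $q>\mu^2$ contribute to $S$. Their contributions are independent, have mean zero, and lie in intervals of length $K/q$. Hoeffding's lemma gives
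$$\mathbb Ee^{\tau S}\le\exp\Bigl(\frac{\tau^2}8\sum_{q>\mu^2}\frac{K^2}{q^2}\Bigr)\le\exp(K^2\tau^2/\mu^2).\tag{3}$$
Taking $\tau=-\mu$ shows that $\mathbb P(S<-1)\ll e^{-\mu}$. Now (1) and (2) give
$$\mathbb Ee^{-Z}\le\mathbb Ee^{-W/2}\ll e^{-c\mu}.\tag{4}$$

*Step 2: a high moment.* Let $\nu$ be an even integer in $[20\mu,22\mu]$. Apply (1) with $\tau=\min(2,\nu/(10W))$. Since $e^\tau-1\le3.2\tau$ and $e^{0.32}<1.4$,
$$\frac{\mathbb E'Z^\nu}{\nu!}\le\tau^{-\nu}\mathbb E'e^{\tau Z}\le(1.4/\tau)^\nu\le0.7^\nu+(14W/\nu)^\nu.$$
By (2) and (3),
$$\frac{\mathbb EZ^\nu}{\nu!}\le0.7^\nu\bigl(1+\mathbb Ee^{\nu S}\bigr)\ll0.7^\nu.\tag{5}$$

*Step 3: passage to $[1,X]$.* We truncate as in Brun's sieve. For $u\ge0$, the polynomial $\Psi(u)=\sum_{j=0}^\nu(-u)^j/j!$ satisfies
$$e^{-u}\le\Psi(u)\le e^{-u}+u^\nu/\nu!.$$

The function $Z$ is a linear combination of at most $R=Y^{2K+2}$ indicator functions of residue classes, with coefficients in $[0,1]$. An intersection of residue classes is empty or is a residue class. Therefore
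$$\Bigl|\sum_{1\le N\le X}Z(N)^j-X\,\mathbb EZ^j\Bigr|\le R^j.$$
By (4) and (5), the number of uncaught integers is at most
$$\sum_{1\le N\le X}\Psi(Z(N))\le X\,\mathbb E\Psi(Z)+eR^\nu\ll Xe^{-c\mu}+R^\nu.$$
Finally, $R^\nu\le\exp(88K\mu L)\le X^{1/2}\le Xe^{-\mu}$. ∎

## 3. A supply of parameters

Fix $s\ge1$. Our parameters lie in
$$\mathcal R=\{\mathbf x\in\mathbb Z^s: Y^{8^j}\le x_j\le Y^{2\cdot8^j}\text{ for }1\le j\le s\}.$$
Put $\Lambda_0=1$ and $\Lambda_j=Y^{2(8+\dots+8^j)}$. On $\mathcal R$ we have
$$x_1\cdots x_j\le\Lambda_j,\qquad x_i\ge Y\Lambda_j^3\quad(i>j).\tag{6}$$
In particular, a fixed nonzero integer polynomial of degree at most two in each variable has no zero in $\mathcal R$. Indeed, by induction, its leading coefficient in the last variable is a nonzero integer, and the leading term dominates by (6).

We put $P=Y^J$. Here $J$ is a fixed integer, so large that the coordinates and the finitely many polynomials in $\mathbf x$ under consideration are bounded by $P$ on $\mathcal R$.

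We use the following theorem of Alford, Granville and Pomerance [AGP, (0.3) and Theorem 2.1]. For every large $x$ there is an absolutely bounded number of *exceptional integers*, each exceeding $\log x$, such that
$$\pi(y;m,b)\ge\frac{\pi(y)}{2\varphi(m)}$$
whenever $\gcd(b,m)=1$, $m\le\min(x^{1/3},y/x^{2/3})$, and no exceptional integer divides $m$.

Take $x=P^6$. Use partial summation, with the Brun–Titchmarsh inequality at the lower endpoint. This gives
$$\sum_{\substack{P^5<p\le P^6\\p\equiv b\ (m)}}\frac1p\gg\frac1m\tag{7}$$
whenever $\gcd(b,m)=1$, $m\le P$, and no exceptional integer divides $m$.

We also need a version of the Ekedahl–Poonen sieve [Ek, P] that is uniform over arithmetic progressions.

**Lemma 7.** *Let $\mathcal F$ be a finite family of multilinear integer polynomials in $s$ variables, not all zero, with no nonconstant common factor. Let $\xi_1,\dots,\xi_s$ be independent. Suppose that each is uniform on a progression in $[1,P]$ with difference $\Delta$ and at least $Y$ terms. Then the probability that some prime $\ell>z$, $\ell\nmid\Delta$, divides $F(\xi)$ for all $F\in\mathcal F$ is $O_{\mathcal F,J}(1/z+1/Y)$.*

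*Proof.* We may assume that $z$ is large. For a fixed nonzero polynomial $R$, the Schwartz–Zippel lemma gives
$$\mathbb P(R(\xi)=0)\ll\frac1Y,\qquad \mathbb P(\ell\mid R(\xi))\ll\frac1\ell+\frac1Y\quad(\ell>z,\ \ell\nmid\Delta).\tag{8}$$

We use induction on $s$, the case $s=0$ being trivial. Write each $F\in\mathcal F$ as $F_1x_s+F_0$. The family of all the $F_0$ and $F_1$ has no nonconstant common factor. So the induction hypothesis handles the primes that divide all their values. If every $F_1$ is zero, we are done.

Otherwise fix $F$ with $F_1\ne0$. There is $F'\in\mathcal F$ with $R=F_1F'-F_1'F\ne0$. If there were not, the irreducible factor of $F$ involving $x_s$ would divide every member of $\mathcal F$. The polynomial $R$ does not involve $x_s$.

Each remaining prime $\ell$ must divide $R(\xi)$. Once $\xi_1,\dots,\xi_{s-1}$ are fixed, it also confines $\xi_s$ to at most one class modulo $\ell$. By (8), the primes $z<\ell\le Y$ contribute $O(\sum_{\ell>z}\ell^{-2})$. If $R(\xi)\ne0$, then $R(\xi)$ has $O(1)$ prime factors above $Y$, and each contributes $O(1/Y)$. The event $R(\xi)=0$ has probability $O(1/Y)$. ∎

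Consider a finite list of pairs of multilinear integer polynomials, each pair having no nonconstant common factor. A point $\mathbf x$ is *primitive at $\ell$* if no pair has both its values at $\mathbf x$ divisible by $\ell$. It is *primitive* if this holds for every $\ell$. The list is *admissible* if, for every $\ell$, some point is primitive at $\ell$.

**Lemma 8.** *Fix an admissible list. Fix also a multilinear $A\in\mathbb Z[x_1,\dots,x_s]$ with positive coefficient of $x_1\cdots x_s$. There are a set $\mathcal E$ of $O(1)$ primes and a set $\mathcal X\subseteq\mathcal R$ of primitive points with the following properties.*

*(i) For every $\mathbf x\in\mathcal X$, the estimate (7) holds for all reduced classes modulo $m=A(\mathbf x)$.*

*(ii) Let $d\le Y$ have no prime factor in $\mathcal E$, and let $\mathbf a$ be primitive at every prime dividing $d$. Then*
$$\sum_{\mathbf x\in\mathcal X,\ \mathbf x\equiv\mathbf a\ (d)}\frac1{A(\mathbf x)}\gg\frac{L^s}{d^s}.$$

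*Proof.* On $\mathcal R$ we have $A(\mathbf x)\asymp x_1\cdots x_s$. Let $z$ be a large constant. Let $\mathcal E$ consist of the primes up to $z$ and the largest prime factor of each exceptional integer.

Choose $\mathbf x_0$ primitive at all $\ell\le z$, with $A(\mathbf x_0)\ne0$. Put
$$Q=\prod_{\ell\le z}\ell^{1+v_\ell(A(\mathbf x_0))}.$$
Let $\mathcal X$ consist of the primitive $\mathbf x\in\mathcal R$ such that $\mathbf x\equiv\mathbf x_0\pmod Q$ and no prime of $\mathcal E$ above $z$ divides $A(\mathbf x)$.

For such $\mathbf x$, the part of $A(\mathbf x)$ composed of primes up to $z$ is bounded. The exceptional integers exceed $\log P^6$, so none of them divides $A(\mathbf x)$. This proves (i).

The region $\mathcal R$ contains $\gg L^s$ disjoint boxes $\prod_j[T_j,2T_j)$. In each box, consider the points congruent to $\mathbf x_0$ modulo $Q$ and to $\mathbf a$ modulo $d$. They form a product of progressions with difference $Qd$ and at least $Y$ terms each. They are primitive at all primes dividing $Qd$.

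By Lemma 7 and (8), the proportion of these points outside $\mathcal X$ is $O(1/z+1/Y)$, with a constant independent of $z$. Choose $z$ so that this proportion is at most $1/2$. Each box then contributes $\gg(Qd)^{-s}$ to the sum in (ii). ∎

## 4. Values of multilinear polynomials

Let
$$f(t,y,\mathbf x)=Aty-Bt-Cy+D,$$
where $A,B,C,D\in\mathbb Z[x_1,\dots,x_s]$ are multilinear and the coefficient of $x_1\cdots x_s$ in $A$ is positive. With $V=BC-AD$, we have
$$Af+V=(At-C)(Ay-B).\tag{9}$$

Suppose that we are given an admissible list of pairs of the form $(A,\cdot)$ that includes $(A,B)$. We write $A',B',V'$ for values at a second point $\mathbf x'$. We make two assumptions.

**(H1)** The rational function $V/A$ is not constant.

**(H2)** Let $\mathbf x,\mathbf x'\in\mathcal R$ be primitive, with $V/A=V'/A'$. Then $A=A'$. If moreover $1\le d,d'\le Y$ satisfy
$$\gcd(d,B)=\gcd(d',B')=1,\qquad dB'\equiv d'B\pmod A,$$
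then $\mathbf x=\mathbf x'$ and $d=d'$.

**Proposition 9.** *Put $n=s+2$ and fix $r$. All but*
$$O\left(X\exp\bigl(-c(\log X)^{1-1/n}(\log\log X)^{-1/n}\bigr)\right)$$
*of the integers $N\in[1,X]$ can be written as $f(t,y,\mathbf x)$, with all variables integers $\ge r$ and $\gcd(N,Ay-B)=1$.*

*Proof.* Take $\mathcal X$ and $\mathcal E$ from Lemma 8, and put $K=\max(2s,6J)$. Let $\mathcal Q$ be the set of primes in $(L^{2s+2},Y^{1/(4K)}]$ that are not in $\mathcal E$. For $q\in\mathcal Q$, define
$$\Omega_q(a)=\{\mathbf x\in\mathbb F_q^s: aA+V=0,\ ABV\ne0\},\qquad \rho_q(a)=q^{1-s}|\Omega_q(a)|.$$
By (H1), $A$ and $V$ are linearly independent modulo every large prime. So $aA+V$ is a nonzero polynomial of degree at most $2s$, and $\rho_q(a)\le2s$. Each point with $ABV\ne0$ lies in exactly one $\Omega_q(a)$, so $\bar\rho_q=1+O(1/q)$.

Let $\mathcal T(d,a)$ consist of the pairs $(p,\,-V(\mathbf x)/A(\mathbf x)\bmod p)$ such that

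- $\mathbf x\in\mathcal X$, and $\mathbf x\bmod q\in\Omega_q(a)$ for all $q\mid d$;
- $P^5<p\le P^6$, and $dp\equiv-B\pmod A$.

*Such a pair determines $\mathbf x$ and $d$.* Suppose that it also arises from $\mathbf x'$ and $d'$. Then $p$ divides $VA'-V'A$, whose absolute value is at most $2P^2$. Hence $V/A=V'/A'$, and $A=A'$ by (H2). Also $dB'\equiv-dd'p\equiv d'B\pmod A$. The second part of (H2) now proves the claim.

This gives condition (b) of Proposition 6. Both $d$ and $B$ are coprime to $A$, so the condition on $p$ specifies a reduced class. The claim and Lemma 8 therefore give
$$\sum_{(p,b)\in\mathcal T(d,a)}\frac1p\gg\frac{L^s}{d^s}\prod_{q\mid d}|\Omega_q(a)|=\frac{L^s\rho_d(a)}d.$$
Thus (a) holds with $H\asymp L^s$. By Mertens' theorem,
$$\mu\asymp\frac{L^{s+1}}{\log L}.$$
Every prime of $\mathcal Q$ exceeds $\mu^2$, so (c) holds.

Choose $L=\varepsilon(\log X\log\log X)^{1/n}$ with $\varepsilon>0$ small and fixed. Then $200K\mu L\le\log X$, and
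$$\mu\asymp(\log X)^{1-1/n}(\log\log X)^{-1/n}.$$
Proposition 6 gives the required bound for the uncaught integers. The integers below $P^{10}=X^{o(1)}$ are negligible.

Now let $N\ge P^{10}$ be caught, with associated data $\mathbf x,d,p$. Then $dp=Ay-B$ for an integer $y$, and $h=(AN+V)/(dp)$ is an integer. Modulo $A$ we have $-Bh\equiv V\equiv BC$. Since $\gcd(A,B)=1$, it follows that $h=At-C$ for an integer $t$. By (9), $f(t,y,\mathbf x)=N$.

Since $dp>P^5$ and $h\ge P^3-1$, both $y$ and $t$ are at least $P$. So all variables exceed $r$. Finally, $V$ is coprime to $d$, and $0<|V|<p$. As $dp$ divides $AN+V$, we get $\gcd(N,dp)=1$. ∎

## 5. Proof of Theorem 1

Choose two leaves $u,v$ of a spanning tree of $G$. Since $n\ge3$, the graph $G_0=G-\{u,v\}$ is connected, and both $u$ and $v$ have neighbours in it. Put $s=n-2$. Order the vertices $v_1,\dots,v_s$ of $G_0$ so that $\{u,v_1,\dots,v_j\}$ induces a connected graph for each $j$.

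Give $v,u,v_j$ the diagonal entries $t,y,x_j$ respectively. Let $\mathbf b$ and $\mathbf c$ be the nonzero vectors recording the numbers of edges from $u$ and $v$ to the vertices of $G_0$. Write $M=M_{G_0}(\mathbf x)$, and let $M^*$ be its adjugate. Define the multilinear polynomials
$$A=\det M,\qquad B=\mathbf b^TM^*\mathbf b,\qquad C=\mathbf c^TM^*\mathbf c,\qquad w=e_{uv}A+\mathbf b^TM^*\mathbf c.$$
Taking the Schur complement of $M$ gives
$$A\,d_G+w^2=(At-C)(Ay-B),\qquad d_{G-v}=Ay-B.$$
So $d_G$ has the form considered in Section 4, with $V=w^2=BC-AD$.

**Admissibility and (H1).** First, $A$ is irreducible. A nontrivial factorization would split the variables into two nonempty sets, one for each factor. Choose adjacent vertices $v_i,v_j$ in different sets. The coefficient in $A$ of the product of all the other variables is $x_ix_j-e_{ij}^2$. This is not a product of a polynomial in $x_i$ and a polynomial in $x_j$, a contradiction.

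The part of $B$ of highest degree is $\sum_jb_j^2\prod_{i\ne j}x_i$. Thus $B$ is nonzero of degree $s-1$, and the same is true of $C$. Hence $A$ does not divide $BC$, and so it does not divide $w^2$. This proves (H1). It also shows that neither $(A,B)$ nor $(A,w)$ has a nonconstant common factor.

A nonzero multilinear polynomial over any field is nonzero somewhere on $\{0,1\}^s$. The top coefficient of $A$ is $1$, so the list $(A,B),(A,w)$ is admissible.

**Lemma 10.** *The function $B/A=\mathbf b^TM^{-1}\mathbf b$ is injective on $\mathcal R$, and there $0<B/A\ll Y^{-8}$.*

*Proof.* Let $M_j$ and $\mathbf b_j$ be the restrictions of $M$ and $\mathbf b$ to the first $j$ vertices. Let $\mathbf e_j$ record the edges from $v_j$ to $v_1,\dots,v_{j-1}$. Put $\theta_0=0$ and $\theta_j=\mathbf b_j^TM_j^{-1}\mathbf b_j$. Block inversion gives
$$\theta_j=\theta_{j-1}+\frac{\omega_j^2}{x_j-\sigma_j},\tag{10}$$
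where
$$\omega_j=b_j+\mathbf e_j^TM_{j-1}^{-1}\mathbf b_{j-1},\qquad \sigma_j=\mathbf e_j^TM_{j-1}^{-1}\mathbf e_j.$$
These two quantities depend only on $x_1,\dots,x_{j-1}$, and they are $O(1)$ on $\mathcal R$.

Expand $M_{j-1}^{-1}$ as a Neumann series about the diagonal of $M_{j-1}$. This writes $\omega_j$ as a sum of positive terms, one for each walk from $u$ to $v_j$ whose interior vertices lie among $v_1,\dots,v_{j-1}$. Our ordering guarantees such a walk, so $\omega_j>0$. The stated bounds on $B/A=\theta_s$ follow from (10).

Suppose that $\mathbf x$ and $\mathbf x'$ first differ in coordinate $j$. By (10), $\theta_j\ne\theta_j'$. These rational numbers have denominators at most $2\Lambda_j$, because $0<\det M_j\le2\Lambda_j$ on $\mathcal R$. Thus
$$|\theta_j-\theta_j'|\ge\frac1{4\Lambda_j^2}.$$
By (6) and (10), both $\theta_s-\theta_j$ and $\theta_s'-\theta_j'$ are $O(Y^{-1}\Lambda_j^{-3})$. Hence $\theta_s\ne\theta_s'$. ∎

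**Verification of (H2).** At a primitive point, $w^2/A$ is in lowest terms. So $V/A=V'/A'$ implies $A=A'$.

Let $d,d'$ be as in (H2). By Lemma 10, both $dB'$ and $d'B$ lie in $(0,A)$. They are congruent modulo $A$, hence equal. The fractions $B/d=B'/d'$ are in lowest terms, so $d=d'$ and $B=B'$. Lemma 10 now gives $\mathbf x=\mathbf x'$.

**Conclusion.** We may assume that $r$ exceeds every vertex degree of $G$. Apply Proposition 9. For each $N$ outside its exceptional set, we obtain a matrix $M_G$ of determinant $N$ with diagonal entries at least $r$. It is positive definite by diagonal dominance.

Its principal minor $d_{G-v}=Ay-B$ is coprime to $N$. So the matrix has corank one modulo each prime dividing $N$, and its cokernel is cyclic. ∎

## 6. Ternary cubics

*Proof of Theorem 3.* Call the variables $t,y,x$, and let $m>0$ be the top coefficient. Rational translations of the variables remove the quadratic terms:
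$$f=m\tilde t\tilde y\tilde x+\tau\tilde t+\eta\tilde y+\xi\tilde x+\delta.$$

If two of $\tau,\eta,\xi$ vanish, then $f-\delta$ is reducible. Conversely, suppose that $f-N$ factors over a field of characteristic zero. Then it has a linear factor in a single variable. Substituting the root of that factor shows that two of $\tau,\eta,\xi$ vanish.

We may therefore label the variables so that $\tau\eta\ne0$. Also, $f-N$ is irreducible over $\mathbb Q_\ell$ for every $N\in\mathbb Z_\ell$.

Write $f=\alpha t-\beta$ with $\alpha,\beta\in\mathbb Z[x,y]$. In the notation of Section 4, with $s=1$,
$$A=m\tilde x,\qquad \alpha=Ay-B=m\tilde x\tilde y+\tau,\qquad \frac VA=\frac{\tau\eta}{m\tilde x}-\xi\tilde x-\delta.$$

*Suppose first that the coefficients of $\alpha$ have gcd $1$.* Since $\tau\ne0$, the single pair $(A,B)$ is then admissible. The function $V/A$ is nonconstant, so (H1) holds. It is also strictly monotone for large $x$, so in (H2) we have $x=x'$. Then $d\equiv d'\pmod A$, and $A>Y$ gives $d=d'$. Proposition 9 proves the theorem in this case.

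*The general case.* Let $(x_0,y_0)$ be an integer point at which $\alpha$ and $\beta$ take values $\alpha_0\ne0$ and $\beta_0$. Let $g$ be the largest positive divisor of $\alpha_0$ composed of primes dividing $m$. The polynomial
$$f^*(t,y,x)=\frac{f(t,\ y_0+mgy,\ x_0+mgx)+\beta_0}{g}$$
has integer coefficients. Its derivative in $t$ has top coefficient $m^3g$ and constant coefficient $\alpha_0/g$, and these are coprime. The first case applies to $f^*$. So the required bound holds for the integers $N\equiv-\beta_0\pmod g$.

It remains to show that finitely many of these classes cover $\mathbb Z$. We claim that, for each $\ell\mid m$ and $N\in\mathbb Z_\ell$, the equation $f=N$ has a solution in $\mathbb Z_\ell^3$ with $\alpha\ne0$. Any sufficiently close integer point $(x_0,y_0)$ then satisfies $v_\ell(N+\beta_0)\ge v_\ell(\alpha_0)$. By the Chinese remainder theorem, our classes cover $\prod_{\ell\mid m}\mathbb Z_\ell$. Compactness then gives a finite subcover.

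To prove the claim, note that $f$ is nonconstant modulo $\ell$. So its derivative in some variable is a unit on a nonempty open set of values of the other two variables. On this set we can solve $f=N$ for the first variable. If $\alpha$ vanished at all these solutions, then the irreducible cubic $f-N$ would divide $\alpha$, by Gauss's lemma. This is impossible, since $\alpha$ has degree two. ∎

*Proof of Corollary 4.* Put $F=3xyz+2xy+x+z+1$. By [KZ, §4], $2F(x,y,z)$ is an asymmetric combinatorial period length whenever $x,y,z$ are positive and $(x,y,z)$ is congruent modulo $5$ to one of
$$(3,1,1),\quad(4,3,1),\quad(1,2,3),\quad(1,3,0),\quad(2,2,1).$$
At these five points $\mathbf a$, the values of $F$ are $20,66,27,8,24$. They represent all classes modulo $5$. At each point, the three partial derivatives of $F$ have gcd $1$.

Also $F=3xy(z+\frac23)+x+(z+\frac23)+\frac13$, so every $F-N$ is irreducible by the criterion above. Apply Theorem 3 to the five polynomials $(F(\mathbf a+5\mathbf x)-F(\mathbf a))/5$. ∎

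## 7. Proof of Theorem 5

Put $h=k-1$, $[h]=\{1,\dots,h\}$ and $s=2^h-2$. Index the $s$ variables by the nonempty proper subsets $I$ of $[h]$. Order them so that the last $h-1$ are $x_{[h]\setminus\{i\}}$ for $i=2,\dots,h$, in that order. Define
$$u_i=\prod_{I\ni i}x_I,\qquad U=u_1,\qquad V=u_2+\dots+u_h,\qquad \Pi=\prod_Ix_I,\qquad A=m\Pi.$$
We use the admissible list of all pairs of distinct variables. Thus a point is primitive if its coordinates are pairwise coprime.

**Step 1: an identity.** Let $N,e,g$ be positive integers and $p$ a prime, with $g\mid\Pi$. Suppose that
$$(A/g)\mid ep+1,\qquad gep\mid UN+V.\tag{11}$$
Write $ep+1=yA/g$ and $UN+V=gept$. Then $UN+V+gt=m\Pi yt$, so
$$\frac mN=\frac{u_1}{\Pi yt}+\sum_{i=2}^h\frac{u_i}{\Pi ytN}+\frac g{\Pi yN}.$$
Since $g$ and all the $u_i$ divide $\Pi$, this is a sum of $k$ unit fractions.

**Step 2: $V/U$ is injective on the primitive points of $\mathcal R$.** For $i\ge2$ we have
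$$\frac{u_i}{u_1}=\frac{\alpha_i}{\beta_i\,x_{[h]\setminus\{i\}}},$$
where $\alpha_i$ and $\beta_i$ are squarefree monomials in the first $s-h+1$ variables.

Suppose that two points give different lists of these ratios, and that the first difference occurs at $i$. Let $j$ be the position of $x_{[h]\setminus\{i\}}$ in our ordering. The two $i$th ratios differ by at least $\Lambda_j^{-2}$. By (6), every later ratio is at most $Y^{-1}\Lambda_j^{-2}$. So the two values of $V/U$ differ.

Thus $V/U$ determines all the ratios $u_i/u_1$. At a primitive point $\gcd(u_1,\dots,u_h)=1$, so it determines the $u_i$. These determine $\mathbf x$: a prime divides $x_I$ exactly when $I$ is the set of $i$ for which it divides $u_i$, and its exponent in $x_I$ is its exponent in those $u_i$.

**Step 3: local densities.** Take $\mathcal X$ and $\mathcal E$ from Lemma 8, and a large constant $K\ge6J$. Let $\mathcal Q$ consist of the primes $q\le Y^{1/(4K)}$ with $q\notin\mathcal E$ and $q\nmid2m$.

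For $a\in\mathbb F_q^\times$ and $i=0,1$, let $\Omega_q^i(a)$ be the set of solutions of $aU+V=0$ in $\mathbb F_q^s$ with exactly $i$ zero coordinates. These points are primitive at $q$. Put
$$\rho_q=q^{1-s}\bigl(|\Omega_q^0(a)|+(q-2)|\Omega_q^1(a)|\bigr).$$
Rescaling $x_{\{1\}}$ shows that $\rho_q$ does not depend on $a$.

The variable $x_{\{i\}}$ occurs only in $u_i$. Also, for $j\ge2$, there are $q^{j-1}(1+O(1/q))$ ways to write zero as an ordered sum of $j$ nonzero elements of $\mathbb F_q$. Fixing the other variables first, we find
$$|\Omega_q^0(a)|=q^{s-1}(1+O(1/q)).$$

If $x_I$ is the only zero coordinate, then exactly $h-|I|$ of the $u_i$ are nonzero. The number of such solutions is $q^{s-2}(1+O(1/q))$ if $|I|\le h-2$, and zero if $|I|=h-1$. There are $s-h$ sets of the first kind. Hence
$$\rho_q=1+s-h+O(1/q).\tag{12}$$

**Step 4: the sieve.** Let $d\in\mathcal D$ and $\gcd(a,d)=1$. Take $\mathbf x\in\mathcal X$ whose reduction lies in $\Omega_q^0(a)\cup\Omega_q^1(a)$ for every $q\mid d$. Put $g=\gcd(d,A)$ and $e=d/g$. Then $g\mid\Pi$ and $\gcd(e,A)=1$.

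Let $\mathcal T(d,a)$ consist of the pairs $(p,\,-V/U\bmod p)$ obtained from such $\mathbf x$ and from primes $p$ satisfying
$$P^5<p\le P^6,\qquad \gcd(ep+1,A)=A/g.\tag{13}$$
If $\gcd(a,d)>1$, set $\mathcal T(d,a)=\mathcal T(d,1)$. A prime $N>Y$ is coprime to every $d\in\mathcal D$. So if such a prime is caught, then (11) holds.

*A pair determines $\mathbf x$ and $d$.* Since $p>2P^2$, the class of $V/U$ modulo $p$ determines the rational number $V/U$. By Step 2 it determines $\mathbf x$. If both $d=eg$ and $d'=e'g'$ satisfy (13), then $e\equiv e'$ modulo
$$\gcd(A/g,A/g')\ge A/Y^2>Y.$$
So $e=e'$, and (13) gives $g=g'$. In particular, condition (b) of Proposition 6 holds.

The gcd condition in (13) is satisfied by at least $\prod_{q\mid g}(q-2)$ reduced classes modulo $A$. To see this, consider a prime power $\ell^\nu$ exactly dividing $A$. If $\ell\nmid g$, the condition allows one class modulo $\ell^\nu$. If $\ell\mid g$, it allows $\ell-2$ reduced classes when $\nu=1$, and $\ell-1$ when $\nu\ge2$.

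A prime $q\mid d$ divides $g$ exactly when $\mathbf x\bmod q\in\Omega_q^1(a)$. Lemma 8 therefore gives
$$\sum_{(p,b)\in\mathcal T(d,a)}\frac1p\gg\frac{L^s}{d^s}\prod_{q\mid d}q^{s-1}\rho_q=\frac{L^s\rho_d}d.$$
So (a) holds with $H\asymp L^s$. Condition (c) holds because every $\rho_q$ is constant. By (12) and Mertens' theorem,
$$\mu\asymp L^\kappa,\qquad \kappa=2s+1-h=2^k-k-2.$$

Choose $L=\varepsilon(\log X)^{1/(\kappa+1)}$ with $\varepsilon$ small, and put $\theta=\kappa/(\kappa+1)$. Call $N$ *bad* if $m/N$ is not a sum of $k$ unit fractions. Proposition 6 shows that there are $O(X\exp(-c(\log X)^\theta))$ bad primes up to $X$.

**Step 5: all integers.** Every prime factor of a bad integer is bad. Put $\gamma(N)=\exp(c'(\log N)^\theta)$, where $0<c'<c$ is so small that $\gamma(\ell)\le\sqrt\ell$ for all primes $\ell$. The function $\gamma$ is submultiplicative. By Step 4 and dyadic summation, $\sum_{\ell\text{ bad}}\gamma(\ell)/\ell$ converges. Hence
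$$\sum_{N\text{ bad}}\frac{\gamma(N)}N\le\prod_{\ell\text{ bad}}\Bigl(1-\frac{\gamma(\ell)}\ell\Bigr)^{-1}<\infty.$$
It follows that $E_{m,k}(X)\ll\sqrt X+X/\gamma(\sqrt X)$. Since $\theta=1-1/(2^k-k-1)$, this proves the theorem. ∎

## 8. Two remarks on finiteness

**Complete bipartite graphs.** For most of these graphs, left open in [L], there are no positive exceptions. Give the two sides of $K(3,4)$ the weights $(2,3,5)$ and $(2,3,11,23)$. Their reciprocal sums are $31/30$ and $1469/1518$. The product of these sums is less than $1$, so a Schur complement shows that the matrix is positive definite. Its determinant is
$$30\cdot1518-31\cdot1469=1.$$
By Lorenzini's induced subgraph theorem, recalled in §1.1, $V_{K(a,b)}(2)$ contains every positive integer whenever $a\ge3$, $b\ge4$ and $a+b\ge8$.

**Cycles.** That theorem works by fixing all weights but one. For a cycle, no finite collection of the resulting progressions contains all large integers.

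Indeed, if the weights are $a_i\ge2$ and the determinant is $N$, then $N+2$ is the trace of $\prod_i\left(\begin{smallmatrix}a_i&-1\\1&0\end{smallmatrix}\right)$. The lower left entry of this product is the coefficient $\alpha>1$ of $a_1$ in $d_G$. So $T^2-(N+2)T+1$ has a root modulo $\alpha$. Given finitely many such moduli $\alpha$, the Chinese remainder theorem gives infinitely many $N$ for which this quadratic is irreducible modulo all their prime factors. A proof of finiteness for all graphs with $n\ge3$ would therefore need a different mechanism.
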